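\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\def\F{{\mathbb{F}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\E{{\mathbb{E}}}
\def\rank{\textsf{rank}}
\def\affinedim{\textrm{affine-dim}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Rank bounds for design matrices and Kelly's theorem\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir, Saraf and Wigderson bounded the rank of complex design matrices and deduced quantitative Sylvester-Gallai theorems. For matrices with at most three non-zero entries per row, which is the case used in the geometric applications, we extend their bound to every field. In characteristic $p$ the complex bound holds up to an additive $4n/p$, where $n$ is the number of columns. A second bound has the optimal leading term for each fixed $p$. It follows that a $\delta$-Sylvester-Gallai configuration of $n$ points has dimension at most $(\log_p(\delta n)+24)/\delta$, which is tight up to an additive $O(1/\delta)$. We also prove a sharp form of Kelly's theorem in characteristic $p$: a configuration of dimension $r\geq 3$ with no ordinary line has $\Omega(p^{r-2})$ points, with an absolute implied constant. The proofs replace matrix scaling by a count of polynomials.
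\end{abstract}

\section{Introduction}

Suppose that the line through any two points of a finite set contains a third point of the set. In real space the set must be collinear, by the Sylvester-Gallai (SG) theorem. In complex space it must be coplanar, by a theorem of Kelly \cite{Kel86}, and the nine flexes of a smooth cubic (the Hesse configuration) show that it need not be collinear. In characteristic $p$ its dimension can be arbitrarily large, as the projective spaces over $\F_p$ show. These examples have exponentially many points, so one asks how the dimension depends on $p$ and on the number of points together.

The question also arises in computer science, where SG theorems are used to analyze depth-three circuits \cite{DS07,SS13} and locally correctable codes \cite{BDWY11,BDSS16}. The proofs of Kelly's theorem in \cite{Kel86,EPS06,DSW14} rely on complex geometry or on the absolute value of $\C$, and do not carry over to characteristic $p$. We give an argument that works over any field and determines the dependence on $p$.

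Throughout, $\F$ is a field of characteristic $p$. In characteristic zero we put $p=\infty$ and read $1/p$ and $\log_p x$ as $0$. We write $x_+=\max\{x,0\}$.

\subsection{Rank of design matrices}

The following matrices were introduced by Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY11}.

\begin{define}[Design matrix]
Let $q,k,t$ be positive integers. A matrix is a {\em $(q,k,t)$-design matrix} if each row has at most $q$ non-zero entries, each column has at least $k$ non-zero entries, and any two columns are both non-zero in at most $t$ rows.
\end{define}

The main theorem of Dvir, Saraf and Wigderson takes the following final form. (Their 2012 preprint has $q(q-1)$ in place of $q-1$.)

\begin{thm}[\cite{DSW14}, see also \cite{DGOS18}]\label{thm-dsw}
A complex $(q,k,t)$-design matrix $A$ with $n$ columns satisfies
$$\rank(A)\geq \frac{n}{1+t(q-1)/k}.$$
\end{thm}

This bound is attained for every $q\geq2$ (see the end of Section~\ref{sec:rb}), so the room for improvement lies in the hypothesis on the field. Our main result removes that hypothesis for $q=3$, the case that encodes collinear triples.

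\begin{thm}\label{thm-main}
Let $A$ be a $(3,k,t)$-design matrix with $n$ columns over any field of characteristic $p$, and let $\kappa=1+2k/t$. Then
\begin{align}
\rank(A)&\geq \frac{n}{1+2t/k}-\frac{4n}{p}, \label{eq-main1}\\
\rank(A)&\geq n-\frac{n}{\kappa}\left(\log_p\kappa+24\right). \label{eq-main2}
\end{align}
\end{thm}

For $p=\infty$, the bound (\ref{eq-main1}) is Theorem~\ref{thm-dsw} with $q=3$. For finite $p$ the loss is of lower order than $n/\kappa$ as soon as $p$ is large compared to $\kappa$, however large the matrix is. The bound (\ref{eq-main2}) covers the remaining range. For every prime $p$ there are examples with $\kappa$ arbitrarily large and co-rank at least $(n/\kappa)\log_p\kappa$, so its leading term is optimal, including the constant.

We do not treat $q\geq 4$. The analog of (\ref{eq-main2}) with a single logarithm is false there (see the end of Section~\ref{sec:rb}). We were unable to decide whether the analog of (\ref{eq-main1}) holds.

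\paragraph{Related work:} Complex rank bounds transfer to characteristic $p$ when $p$ is sufficiently large in terms of the size of the matrix \cite{BDWY11}. Lewko \cite{Lew26}, and independently Miao and Xie \cite{MX26}, recently proved Szemer\'edi-Trotter bounds in positive characteristic by the polynomial method. The term $4n/p$ above has the same origin as Lewko's error term, namely a restriction to degrees below $p$. We do not use these incidence bounds.

The spaces of polynomials that we count are planar versions of Ziegler's modules of derivations of a multiarrangement \cite{Zie89}. Assembling information about such modules from their rank two localizations is familiar from Abe, Terao and Wakefield \cite{ATW07}. In characteristic zero, our Lemma~\ref{lem-local} is essentially Abe's bound on the exponents in rank two \cite{Abe10}. For the exponents of three lines in characteristic $p$, see \cite{TU25}. Our count was suggested by the use of Bogomolov's inequality for complex line arrangements \cite{Pan09}. The weights in Lemma~\ref{lem-weights} play the role of the squared inner products in \cite{DSW14,dBP26,KL26}.

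\subsection{Configurations with many collinear triples}

Given a finite set of points, a line is {\em ordinary} if it contains exactly two of them and {\em special} if it contains at least three.

\begin{define}[$\delta$-SG configuration]
Let $0<\delta\leq 1$. A set of $n\geq3$ points in an affine space over $\F$ is a {\em $\delta$-SG configuration} if the special lines through each of its points cover at least $\delta(n-1)$ of the other points.
\end{define}

Over $\C$, the dimension of a $\delta$-SG configuration was bounded by $O(1/\delta^2)$ in \cite{BDWY11}, by $12/\delta$ in \cite{DSW14} and by $4/\delta$ in \cite{DGOS18}. The exact form of the last bound and its equality cases are given by Kroeker and Lund \cite{KL26}, who credit that form to Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer.

Much less was known in characteristic $p$. Lower bounds for two-query codes give $O(\delta^{-1}\log n)$ over any field \cite{DS07}. Over the prime field $\F_p$, Bhattacharyya, Dvir, Saraf and Shpilka \cite{BDSS16} obtained $\mathrm{poly}(p/\delta)+O(\delta^{-1}\log_p n)$. Neither result bounds the dimension by a function of $\delta$ when, say, $n=\sqrt p$.

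\begin{thm}\label{thm-sg}
Let $X$ be a $\delta$-SG configuration of $n\geq1/\delta$ points over any field of characteristic $p$. Then
$$\affinedim(X)+1\leq\min\left\{\frac{4n}{\delta(n-1)+4}+\frac{4n}{p},\ \frac{\log_p(\delta n)+24}{\delta}\right\}.$$
\end{thm}

The first expression is the sharp complex bound plus $4n/p$. The second is tight up to an additive $O(1/\delta)$ for every prime $p$. In particular, the dimension is $O(1/\delta)$ whenever $n\leq p^{O(1)}$.

For $\delta=1$ the first expression is less than $4$ when $p>n(n+3)/3$. This proves Kelly's theorem in that range, which includes characteristic zero. A further argument gives the correct threshold in every dimension.

\begin{thm}\label{thm-kelly}
There is an absolute constant $c>0$ with the following property. Over any field of characteristic $p<\infty$, a finite set of affine dimension $r\geq 3$ with no ordinary line has at least $c\,p^{r-2}$ points. In particular, a set of fewer than $cp$ points with no ordinary line is coplanar.
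\end{thm}

Only the value of $c$ can be improved: for every $p\equiv1\pmod 3$ and every $r\geq3$ there is such a set with $9p^{r-2}$ points.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the spaces of polynomials that we count. Section~\ref{sec:rb} proves Theorem~\ref{thm-main} and gives the tight examples. Section~\ref{sec:apps} proves Theorems~\ref{thm-sg} and~\ref{thm-kelly}.

\section{Preliminaries -- Polynomials vanishing along lines}\label{sec:prelim}

Extending the field changes neither ranks nor collinearity, so we assume that $\F$ is algebraically closed. We write $\F[x,y,z]_D$ for the space of forms of degree $D$.

Let $\ell_1,\ldots,\ell_N$ be non-zero, pairwise non-proportional vectors that span a space $Y$ of dimension $d$. We call their indices {\em points}. A {\em special line} is the set $L$ of all points whose vectors lie in a given two-dimensional subspace $Y_L$, provided that $|L|\geq 3$.

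Fix a linear map $\pi:Y\to\F[x,y,z]_1$ that is injective on the span of any three of the $\ell_i$. A generic map has this property. Put $h_i=\pi(\ell_i)$ and let $H_i$ be the line $h_i=0$ in the projective plane. For a special line $L$, the lines $H_i$ with $i\in L$ are distinct and pass through a common point $o_L$. Different special lines containing $i$ give different points of $H_i$.

\begin{define}[States]
Fix an integer $D\geq1$. A {\em state} is a vector $a\in(\{0,\ldots,D\}\cup\{\infty\})^N$. The point $i$ is {\em dead} if $a_i=\infty$ and {\em live} otherwise. Let $K(a)$ be the space of linear maps $\theta:Y\to\F[x,y,z]_D$ such that
$$h_i^{a_i}\mid\theta(\ell_i)\quad\text{for all } i,$$
where $h^\infty\mid f$ means $f=0$. To {\em raise} a live point $i$ is to increase $a_i$ by one, with values above $D$ read as $\infty$. The {\em cost} of this step is the resulting drop in $\dim K(a)$.
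\end{define}

We have $\dim K(0,\ldots,0)=d\binom{D+2}{2}$ and $K(\infty,\ldots,\infty)=0$. Hence any sequence of steps from the first state to the second has total cost $d\binom{D+2}{2}$. We bound $d$ by finding a sequence whose steps have small cost. The saving comes from zeros that are forced at the points $o_L$.

\begin{define}[Gains]
Fix a state $a$ and a special line $L$. Choose coordinates in which $U=\pi(Y_L)$ is $\F[x,y]_1$. A {\em local map of degree $e$} is a linear map $\eta:U\to\F[x,y]_e$ with $h_j^{a_j}\mid\eta(h_j)$ for all $j\in L$. For a live point $i\in L$, let $e_{L,i}$ be the least degree of a local map with $h_i^{a_i+1}\nmid\eta(h_i)$, or $\infty$ if there is none. Put
$$g_{L,i}=e_{L,i}-a_i\geq0,\qquad E_i=a_i+\sum_{L\ni i}g_{L,i}.$$
\end{define}

Note that $E_i\geq e_{L,i}$. If $L$ has two dead points then every local map is zero, so $E_i=\infty$ for each live $i\in L$.

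\begin{lem}\label{lem-step}
Let $i$ be live. For $\theta\in K(a)$, let $f_i(\theta)$ be the restriction of $\theta(\ell_i)/h_i^{a_i}$ to $H_i$. Then $f_i(\theta)$ vanishes to order at least $g_{L,i}$ at $o_L$, for every $L\ni i$. Raising $i$ costs at most $(D+1-E_i)_+$.
\end{lem}
\begin{proof}
In the coordinates above, $o_L=(0:0:1)$. Identify $Y_L$ with $U$ and write the restriction of $\theta$ as $\sum_e z^{D-e}\eta_e$, with $\eta_e:U\to\F[x,y]_e$. The forms $h_j$ with $j\in L$ do not involve $z$, so each $\eta_e$ is a local map. The terms with $e<e_{L,i}$ contribute nothing to $f_i(\theta)$. Each other term vanishes at $o_L$ to order at least $e-a_i\geq g_{L,i}$.

Raising $i$ replaces $K(a)$ by the kernel of the linear map $f_i$. The image of $f_i$ consists of binary forms of degree $D-a_i$ with $\sum_L g_{L,i}$ prescribed zeros, counted with multiplicity. So it has dimension at most $(D+1-E_i)_+$.
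\end{proof}

We use the Riemann-Hurwitz inequality in the following form \cite[IV.2]{Har77}: the ramification indices $\nu$ of a separable map $\mathbb P^1\to\mathbb P^1$ of degree $e$ satisfy $\sum(\nu-1)\leq 2e-2$. We also use the elementary estimate
\begin{equation}\label{eq-sum}
\sum_{b=0}^\infty(\alpha-\beta b)_+\leq\alpha+\frac{\alpha^2}{2\beta}\qquad(\alpha,\beta>0).
\end{equation}

\section{Proof of the rank bound}\label{sec:rb}

The proof has two steps.

\paragraph{Step 1 -- Gains on one special line:} We bound the numbers $g_{L,i}$ from below using the Riemann-Hurwitz inequality. The gains are proportional to the $a_j$, except when the $a_j$ are close to multiples of a power of $p$.

\paragraph{Step 2 -- Finding a cheap step:} Averaging over the rows of the design matrix shows that every state has a live point with large $E_i$, and we raise that point. Taking $D<p$ avoids the exceptional cases and gives (\ref{eq-main1}). For large $D$, each of about $\log_p\kappa$ powers of $p$ adds $n/\kappa$ to the bound on $d$, which gives (\ref{eq-main2}).

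\subsection{Local lemmas}

In this subsection we fix a state $a$ and a special line $L$ with at most one dead point. All indices range over $L$, and we write $e_i,g_i$ for $e_{L,i},g_{L,i}$. Powers of $p$ include $1$, which is the only one when $p=\infty$.

\begin{lem}\label{lem-local}
One of the following holds.
\begin{enumerate}
\item[(A)] There is a point $j_0$ with $a_{j_0}\geq\sum_{j\neq j_0}a_j$ such that $g_i\geq\sum_{j\neq i,j_0}a_j$ for all $i\neq j_0$.
\item[(B)] All points of $L$ are live, and there are a power $Q$ of $p$ and non-negative integer multiples $\mu_j$ of $Q$ with the following property. Put
$$s_j=(\mu_j-Q)_+,\qquad b_j=(a_j-\mu_j)_+,\qquad \rho=\max\Big\{\tfrac12\sum_j s_j,\ \max_j s_j\Big\}.$$
Then
\begin{align}
e_i&\geq Q+\rho+\sum_j b_j &&\text{for all } i,\label{eq-B1}\\
e_i&\geq \tfrac12\sum_j a_j &&\text{whenever } a_i<\mu_i.\label{eq-B2}
\end{align}
\end{enumerate}
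\end{lem}
\begin{proof}
Suppose that $j_0$ is dead. A local map $\eta$ kills $h_{j_0}$, so the $\eta(h_j)$ with $j\neq j_0$ are non-zero scalar multiples of one form. That form is divisible by $\prod_{j\neq j_0}h_j^{a_j}$, and (A) follows.

Now suppose that all points are live, and put $M=\sum_j a_j$. The linear maps $U\to\F[x,y]_{\lfloor M/2\rfloor}$ form a space of dimension greater than $M$, and being local imposes at most $M$ linear conditions. So the least degree $e$ of a non-zero local map $\eta$ is at most $M/2$. Write $\eta=G\varphi$, where $G$ is a form and $\varphi(x),\varphi(y)$ are coprime forms of degree $e'$. Let $\mu_j$ be the multiplicity of $h_j$ as a factor of $\varphi(h_j)$. Then $h_j^{(a_j-\mu_j)_+}$ divides $G$, so for every $i$,
\begin{equation}\label{eq-emin}
e_i\geq e\geq e'+\sum_j(a_j-\mu_j)_+.
\end{equation}

If $e'=0$ then $\varphi$ is a non-zero linear functional on $U$. Hence there is a point $j_0$ such that $\mu_j=0$ for all $j\neq j_0$. Now (\ref{eq-emin}) gives $e_i\geq e\geq M-a_{j_0}$. Together with $e\leq M/2$, this is (A).

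If $e'>0$, write $\varphi(x)=\psi_1^Q$ and $\varphi(y)=\psi_2^Q$, with $Q$ the largest possible power of $p$. The map $\psi=(\psi_1:\psi_2)$ from $\mathbb P^1$ to itself is separable of degree $e'/Q$. If $h_j=\alpha x+\beta y$, then
$$\varphi(h_j)=(\alpha^{1/Q}\psi_1+\beta^{1/Q}\psi_2)^Q.$$
Thus $\mu_j/Q$ is either $0$ or the ramification index of $\psi$ at the zero of $h_j$. These zeros are distinct, so Riemann-Hurwitz gives $e'\geq Q+\frac12\sum_j s_j$. Also $e'\geq\max\{Q,\mu_j\}=Q+s_j$ for each $j$. Hence $e'\geq Q+\rho$, and (\ref{eq-B1}) follows from (\ref{eq-emin}).

Finally, let $a_i<\mu_i$ and let $\eta'$ be a local map with $h_i^{a_i+1}\nmid\eta'(h_i)$. Then $\eta'$ is not a polynomial multiple of $\varphi$. Since $\varphi(x)$ and $\varphi(y)$ are coprime, the determinant $\eta(x)\eta'(y)-\eta(y)\eta'(x)$ is non-zero. Computing it in a basis of $U$ that contains $h_j$ shows that it is divisible by $h_j^{a_j}$, for each $j$. So $\eta'$ has degree at least $M-e\geq M/2$, which proves (\ref{eq-B2}).
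\end{proof}

In case (B) we have $s_j+b_j\geq a_j-Q$ for every $j$. Therefore (\ref{eq-B1}) implies
\begin{equation}\label{eq-gain}
g_i\geq\rho-s_i+\sum_{j\neq i}b_j.
\end{equation}

Call a symmetric array $T_{ij}\in[0,1]$, indexed by pairs of distinct points of $L$, {\em admissible} if $T_{ij}+T_{jl}+T_{il}\geq3/4$ for any three distinct points. An example is the array $T^{j_0}$, which equals $0$ on pairs containing $j_0$ and $1$ on all other pairs.

\begin{lem}\label{lem-weights}
In case (B) there is an admissible array with $g_i\geq\sum_{j\neq i}T_{ij}(s_j+b_j)$ for all $i$.
\end{lem}
\begin{proof}
By (\ref{eq-gain}) it suffices to have $\sum_{j\neq i}T_{ij}s_j\leq\rho-s_i$. If some $s_{j_0}$ exceeds the sum of the other $s_j$, take $T=T^{j_0}$.

Otherwise the $s_j$ are the side lengths of a possibly degenerate planar polygon. That is, there are unit vectors $u_j\in\mathbb R^2$ with $\sum_j s_ju_j=0$. Put $T_{ij}=(1+\langle u_i,u_j\rangle)/2$. Then $\sum_{j\neq i}T_{ij}s_j=\frac12\sum_j s_j-s_i$, and
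$$T_{ij}+T_{jl}+T_{il}=\tfrac34+\tfrac14\|u_i+u_j+u_l\|^2. \qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let $A$ be a $(3,k,t)$-design matrix. Let $v_1,\ldots,v_n$ be vectors that span a space $Y$ of dimension $d$ and satisfy the linear relations given by the rows of $A$. We bound $d$. This suffices, since we may take $Y$ to be $\F^n$ modulo the row space of $A$, in which case $d=n-\rank(A)$.

Group the non-zero vectors $v_u$ into classes of proportional vectors. Let $\ell_1,\ldots,\ell_N$ represent the classes and let $w_1,\ldots,w_N$ be their sizes, so that $\sum_i w_i\leq n$. We use the notation of Section~\ref{sec:prelim} for these representatives. In the next lemma, $(i,j)$ ranges over the ordered pairs of distinct points that lie on a special line.

\begin{lem}\label{lem-count}
Let $c_{ij}\geq0$ and $\xi_i\geq0$. Suppose that for any three distinct points $i,j,l$ on a special line,
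\begin{equation}\label{eq-six}
c_{ij}+c_{ji}+c_{il}+c_{li}+c_{jl}+c_{lj}\geq2(\xi_i+\xi_j+\xi_l).
\end{equation}
Then
$$\sum_{(i,j)}w_iw_jc_{ij}\geq\sum_i w_i\xi_i(\kappa+1-2w_i).$$
\end{lem}
\begin{proof}
Call a row {\em transversal} if its support meets three different classes. These classes then lie on a special line. If a row is not transversal and its support contains a column of class $i$, then its support contains a second column of class $i$. So each column of class $i$ occurs in at least $k-t(w_i-1)$ transversal rows.

Sum (\ref{eq-six}) over the transversal rows. Each ordered pair of columns occurs in at most $t$ rows, so
$$t\sum_{(i,j)}w_iw_jc_{ij}\geq2\sum_i w_i\xi_i\big(k-t(w_i-1)\big).$$
Dividing by $t$ gives the lemma.
\end{proof}

\begin{proof}[Proof of (\ref{eq-main1})]
Let $D<p$ and $\lambda_i=(\kappa+3)/(4w_i)$. We claim that every state with a live point has a live point $i$ such that
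\begin{equation}\label{eq-choice}
a_i\leq1,\qquad\text{or}\qquad E_i>D,\qquad\text{or}\qquad E_i\geq1+\lambda_i(a_i-1).
\end{equation}

Suppose that the first two options fail for all live points, and put $z_i=a_i-1>0$. A special line with a live point then has at most one dead point. If it falls under case (B), then $Q\leq e_{L,i}\leq D<p$, so $Q=1$. By Lemmas~\ref{lem-local} and~\ref{lem-weights}, in either case the line has an admissible array, vanishing on pairs that contain a dead point, with
$$g_{L,i}\geq\sum_{j\in L\setminus\{i\},\ j\text{ live}}T_{ij}z_j\qquad\text{for all live } i\in L.$$
Put $T=0$ on special lines with no live point. In the following sums all points are live. We use the symmetry of $T$ and the AM-GM inequality, and then Lemma~\ref{lem-count} with $c=T$, with $\xi_i=1/4$ for live points and $\xi_i=0$ for dead ones:
\begin{align*}
\sum_i\frac{w_i^2}{z_i}(E_i-1)
&\geq\sum_iw_i^2+\sum_{(i,j)}T_{ij}\frac{w_i^2z_j}{z_i}
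\ \geq\ \sum_iw_i^2+\sum_{(i,j)}T_{ij}w_iw_j\\
&\geq\sum_iw_i\frac{\kappa+1+2w_i}{4}\ \geq\ \sum_iw_i^2\lambda_i.
\end{align*}
So some live point satisfies the third option, which proves the claim.

Starting from the zero state, we repeatedly raise a point that satisfies (\ref{eq-choice}). By Lemma~\ref{lem-step}, raising $i$ costs at most $D+1$ if $a_i=0$, and at most $(D-\lambda_i(a_i-1))_+$ otherwise. By (\ref{eq-sum}), all the steps at $i$ together cost at most $2D+1+D^2/(2\lambda_i)$. Hence
$$d\binom{D+2}{2}\leq n(2D+1)+\frac{D^2}{2}\cdot\frac{4n}{\kappa+3},
\qquad\text{and so}\qquad d\leq\frac{4n}{\kappa+3}+\frac{4n}{D+2}.$$
Take $D=p-1$, or let $D\to\infty$ if $p=\infty$. Since $n-4n/(\kappa+3)=n/(1+2t/k)$, this proves (\ref{eq-main1}).
\end{proof}

When $p=\infty$, the bound (\ref{eq-main2}) follows from (\ref{eq-main1}). For finite $p$ we use the next lemma, which is also needed for Kelly's theorem.

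\begin{lem}\label{lem-scales}
Let $p<\infty$ and $\tau=(D+1)/\kappa$. Let $J$ be the number of powers $Q$ of $p$ with $11\tau<Q\leq D$. If $a_i\geq12w_i\tau$ for all $i$, then
$$\dim K(a)\leq J\left(\frac n\kappa\cdot\frac{(D+1)^2}{2}+n(D+1)\right).$$
\end{lem}
\begin{proof}
For a positive integer $m$, let $\langle m\rangle$ be $m$ minus the largest power of $p$ not exceeding $m$. Put $\xi_i=\min\{\tau,\langle a_i\rangle/w_i\}$ for live points and $\xi_i=0$ for dead points. We will show that every state as in the lemma that has a live point has a live point with $E_i\geq\kappa\xi_i$.

Granting this, we repeatedly raise such a point. The step costs at most $\kappa(\tau-\xi_i)$. This is zero unless $a_i=Q+b$, where $Q$ is a power of $p$ and $0\leq b<w_i\tau$. In that case $11\tau<Q\leq D$. For fixed $i$ and $Q$, these steps cost at most
$$\sum_{b\geq0}\kappa\left(\tau-\frac b{w_i}\right)_+\leq(D+1)+\frac{w_i(D+1)^2}{2\kappa}.$$
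Summing over $i$ and $Q$ gives the lemma.

It remains to find the point. We may assume that each special line with a live point has at most one dead point, since otherwise some $E_i$ is infinite. On each special line $L$ we construct numbers $c_{ij}\geq0$ that satisfy (\ref{eq-six}), vanish when $i$ is dead, and satisfy
$$g_{L,i}\geq\sum_{j\in L\setminus\{i\}}w_jc_{ij}\qquad\text{for live } i.$$
Any $c_{ij}$ not specified below is zero. In particular $c=0$ on lines with no live point. Write $\alpha_j=a_j/w_j\geq12\tau$, and note that the right side of (\ref{eq-six}) is at most $6\tau$.

In case (A) of Lemma~\ref{lem-local}, take $c_{ij}=\alpha_j$ for $i,j\neq j_0$. Every triple has two points other than $j_0$, so (\ref{eq-six}) holds.

In case (B), fix a point $j^*\in L$ that maximizes $a_j$, and put
$$P=\{j\in L:\mu_j=Q,\ a_j<2Q\},\qquad P_0=\{j\in P:a_j<Q,\ j\neq j^*\}.$$
For $j\notin P$ we have $s_j+b_j\geq a_j/2$. Indeed, if $\mu_j=0$ then $b_j=a_j$. Otherwise $s_j+b_j=\max\{a_j,\mu_j\}-Q$, and this maximum is at least $2Q$. We define $c_{ij}$ according to the type of $i$.
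\begin{itemize}
\item If $i\in P_0$, then (\ref{eq-B2}) gives $g_{L,i}\geq\frac12\sum_ja_j-a_i\geq\frac12\sum_{j\neq i,j^*}a_j$. Take $c_{ij}=\alpha_j/2$ for $j\neq j^*$.
\item If $i\in P\setminus P_0$, then $s_i=0$, and (\ref{eq-gain}) gives $g_{L,i}\geq\sum_{j\neq i}(s_j/2+b_j)$. Take $c_{ij}=\alpha_j/4$ for $j\notin P$, and $c_{ij}=b_j/w_j$ for $j\in P$.
\item If $i\notin P$, use Lemma~\ref{lem-weights} and take $c_{ij}=T_{ij}\alpha_j/2$ for $j\notin P$.
\end{itemize}
We check (\ref{eq-six}) for a triple of points of $L$.
\begin{itemize}
\item If the triple meets $P_0$, one of the six terms is at least $6\tau$.
\item If it avoids $P_0$ and meets both $P$ and $L\setminus P$, two of the terms are at least $3\tau$.
\item If it avoids $P$, the sum is at least $2\cdot\frac34\cdot6\tau$, by admissibility.
\item If it lies in $P\setminus P_0$, its members other than $j^*$ have $a_j\geq Q$, and then so does $j^*$. Thus $b_j=a_j-Q\geq\langle a_j\rangle$ for all three members, and $c_{ij}\geq\xi_j$ for all six terms.
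\end{itemize}
Now apply Lemma~\ref{lem-count} and use $a_i\geq2w_i\xi_i$. Summing over the live points,
$$\sum_iw_iE_i\geq\sum_iw_ia_i+\sum_iw_i\xi_i(\kappa+1-2w_i)\geq\kappa\sum_iw_i\xi_i.$$
So some live point has $E_i\geq\kappa\xi_i$.
\end{proof}

\begin{proof}[Proof of (\ref{eq-main2})]
Take $D=p^S-1$ and $\tau=(D+1)/\kappa$. Raise each point $i$ until $a_i\geq12w_i\tau$. This takes at most $12n\tau+n$ steps, each of cost at most $D+1$. The powers counted in Lemma~\ref{lem-scales} are the $p^{S-j}$ with $j\geq1$ and $p^j<\kappa/11$, so $J\leq\log_p\kappa$. Therefore
$$d\binom{D+2}2\leq\frac n\kappa(24+\log_p\kappa)\frac{(D+1)^2}{2}+(1+\log_p\kappa)\,n(D+1).$$
Letting $S\to\infty$ gives (\ref{eq-main2}).
\end{proof}

\paragraph{Tight examples:} Consider the signed incidence matrix between the $q$-subsets (rows) and the $(q-1)$-subsets (columns) of a set of size $k+q-1$. It is a $(q,k,1)$-design matrix with $n=\binom{k+q-1}{q-1}$ columns. Over any field its rank is $\binom{k+q-2}{q-1}=nk/(k+q-1)$. So Theorem~\ref{thm-dsw} and the main term of (\ref{eq-main1}) are sharp.

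Next, place $s$ copies of the projective space $\mathbb P^{r-1}(\F_p)$, with $r\geq2$, in independent subspaces. Each copy has $N=(p^r-1)/(p-1)$ points. Lemma~\ref{lem-sgdesign} below gives a design matrix with $n=sN$, $\kappa=N$ and co-rank at least $sr\geq(n/\kappa)\log_p\kappa$. So the leading term of (\ref{eq-main2}) is sharp. Over $\overline{\F}_p$ these points lie in an affine chart, where they form a $\delta$-SG configuration with $\delta=(N-1)/(n-1)$. Its dimension $sr-1$ is within $O(1/\delta)$ of the second bound in Theorem~\ref{thm-sg}.

Finally, let $4\leq q\leq p$ and index the columns by $\F_p^r$. For each set of $q$ collinear points, take as a row the linear relation among the values of polynomials of degree at most $q-2$ at these points. This design matrix has $k/t=(n-1)/(q-1)$ and co-rank at least $\binom{r+q-2}{q-2}$. The latter has order $(\log_pn)^{q-2}$, so the form of (\ref{eq-main2}) is special to $q=3$.

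\section{Proof of Theorem~\ref{thm-sg}}\label{sec:apps}

We pass from affine to projective points by $v\mapsto(1,v)$. The {\em rank} of a set of projective points is the dimension of their linear span, which is one more than the affine dimension. The following reduction is that of \cite{BDWY11,DSW14}, with repeated rows in place of Latin squares.

\begin{lem}\label{lem-sgdesign}
Suppose that the special lines through each of $n$ distinct projective points cover at least $k_0\geq1$ other points. Then there is a $(3,k,t)$-design matrix with $n$ columns and $\kappa=k_0+1$ whose rows are linear relations among the points.
\end{lem}
\begin{proof}
Let $t=n!$. For each triple of points on a special line with $r$ points, take $t/(r-2)$ copies of the linear relation of that triple. Each such row has three non-zero entries. Any two points occur together in at most $t$ rows. The line contributes $t(r-1)/2$ rows through each of its points, so we may take $k=tk_0/2$.
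\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sg}]
Lemma~\ref{lem-sgdesign} gives a design matrix with $\kappa\geq\delta(n-1)+1\geq\delta n\geq1$ whose co-rank is at least the rank of $X$. By Theorem~\ref{thm-main}, this co-rank is at most $4n/(\kappa+3)+4n/p$, and also at most $n(\log_p\kappa+24)/\kappa$. Both expressions are decreasing in $\kappa\geq1$, and the theorem follows.
\end{proof}

\subsection{The case of $\delta=1$: Kelly's theorem in characteristic $p$}

In this subsection $p$ is finite, and an {\em SG configuration} is a set of at least three projective points with no ordinary line. To prove Theorem~\ref{thm-kelly} we must show that an SG configuration of rank $d\geq4$ has at least $cp^{d-3}$ points.

We begin with the example that shows sharpness. If $p\equiv1\pmod3$, the Hesse configuration is represented by vectors $v_1,\ldots,v_9\in\F_p^3$. The $9p^{d-3}$ points $(v_i,u)$ with $u\in\F_p^{d-3}$ form an SG configuration of rank $d$. Indeed, two points with the same $i$ span a line containing $p$ of the points. For $i\neq j$, a relation $v_l=\alpha v_i+\beta v_j$ gives the third point $(v_l,\alpha u+\beta u')$ on the line through $(v_i,u)$ and $(v_j,u')$.

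For the lower bound we first sharpen the constant $24$ by taking the lengths of the lines into account.

\begin{lem}\label{lem-refined}
For every $\eps>0$ there is a $B\geq1$ such that the following holds for all $p\geq B$. Let $X$ be an SG configuration with $n$ points and rank $d$. Let $r$ be the number of points of $X$ on the line through a uniformly random pair of distinct points of $X$. Then
$$d\leq2+\E\left[\frac2{r-2}\right]+\eps+\lfloor\log_p(Bn)\rfloor.$$
\end{lem}
\begin{proof}
Choose an integer $R$ such that $(r+11)^2\leq(1+\eps/4)r(r-1)$ for all $r>R$. Choose an integer $B_0\geq4/\eps$ and put $B=(R+12)B_0$. We apply Section~\ref{sec:rb} to the points of $X$ and the matrix of Lemma~\ref{lem-sgdesign}, so that $\kappa=n$ and all $w_i=1$. Put
$$Q_0=p^S,\qquad\tau=B_0Q_0,\qquad D+1=n\tau.$$
We will let $S\to\infty$, and the $O(\cdot)$ terms in this proof refer to that limit. Write $r_L=|L|$, and call $L$ {\em long} if $r_L>R$ and {\em short} otherwise.

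For each long line $L$, we first require that $\theta(\ell)$ vanish to order $(r_L+11)\tau$ at $o_L$ for all $\ell\in Y_L$. This imposes at most $(r_L+11)^2\tau^2+O(\tau)$ linear conditions on $\theta$. Within the resulting subspace we raise all points simultaneously from $m$ to $m+1$, for $m=0,1,\ldots,12\tau-1$, stopping earlier if they become dead.

Consider the round in which all $a_j$ equal $m$. If $L\ni i$ is long, then $f_i(\theta)$ vanishes at $o_L$ to order at least $(r_L+11)\tau-m\geq(r_L-1)\tau$. If $L$ is short, we claim that
$$g_{L,i}\geq\min\left\{(r_L-1)\tau,\ \tfrac12(r_L-2)(m-Q_0)_+\right\}.$$
This is trivial for $m=0$. For $m\geq1$, case (A) of Lemma~\ref{lem-local} is impossible, so (\ref{eq-B1}) holds. If $Q\leq Q_0$, it gives $e_{L,i}\geq Q+r_L(m-Q)/2$, and hence $g_{L,i}\geq(r_L-2)(m-Q_0)/2$. Otherwise $e_{L,i}\geq Q\geq pQ_0\geq(R+12)\tau$, and hence $g_{L,i}\geq R\tau$. This proves the claim.

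All lines through $i$ are special, so $D+1=\tau+\sum_{L\ni i}(r_L-1)\tau$. As in Lemma~\ref{lem-step}, the equation $f_i(\theta)=0$ therefore imposes at most
$$(\tau-m)_++\sum_{L\ni i\text{ short}}\Big((r_L-1)\tau-\tfrac12(r_L-2)(m-Q_0)_+\Big)_+$$
conditions in this round. By (\ref{eq-sum}), the sum of this quantity over $m$ is at most
$$\tau^2+\sum_{L\ni i\text{ short}}(r_L-1)\left(\frac{r_L-1}{r_L-2}+\frac1{B_0}\right)\tau^2+O(\tau).$$
Sum over $i$, add the conditions for the long lines, and use $\sum_Lr_L(r_L-1)=n(n-1)$. The total number of conditions is at most
\begin{multline*}
\tau^2\left(n+\sum_Lr_L(r_L-1)\Big(1+\frac1{r_L-2}+\frac\eps4\Big)\right)+O(\tau)\\
\leq\frac{(D+1)^2}{2}\left(2+\E\left[\frac2{r-2}\right]+\eps\right)+O(D).
\end{multline*}

The maps that satisfy all these conditions lie in $K(a)$ for a state with all $a_i\geq12\tau$. By Lemma~\ref{lem-scales}, this space has dimension at most $J(D+1)^2/2+O(D)$. The powers counted by $J$ have the form $p^jQ_0$ with $j\geq1$ and $p^j<B_0n$, so $J\leq\lfloor\log_p(Bn)\rfloor$. Dividing by $\binom{D+2}2$ and letting $S\to\infty$ proves the lemma.
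\end{proof}

A configuration that is too small for Theorem~\ref{thm-kelly} will turn out to meet almost every plane that it spans in a Hesse configuration. We prepare an invariant that rules this out.

Call three non-collinear points of $X$ a {\em Hesse triple} if their plane meets $X$ in nine points whose collinear triples are the lines of the affine plane $\F_3^2$. Represent each point of $X$ by a vector. If the line through $u,v$ has exactly three points of $X$, denote the third by $u*v$, and define $\lambda(u,v)\in\F\setminus\{0\}$ by requiring that $u-\lambda(u,v)v$ represent $u*v$. Then $\lambda(v,u)=\lambda(u,v)^{-1}$. For a Hesse triple put
$$\chi(u,v,x)=-\lambda(u,v)\lambda(v,x)\lambda(x,u).$$
This does not depend on the representing vectors. It is unchanged by cyclic permutations and inverted by transpositions. Directly from the definition, whenever all four triples are Hesse,
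\begin{equation}\label{eq-cocycle}
\chi(u,v,x)\chi(u,x,y)=\chi(u,v,y)\chi(v,x,y).
\end{equation}

\begin{claim}\label{cla-hesse}
For a Hesse triple, $\chi=\chi(u,v,x)$ satisfies $\chi^2+\chi+1=0$, and $\chi(u,u*v,x)=\chi^{-1}$.
\end{claim}
\begin{proof}
Label the nine points by $\F_3^2$ so that $u,v,x$ get the labels $(0,0),(1,0),(0,1)$. Three distinct points are collinear exactly when their labels sum to zero. Scale $v$ and $x$ so that $(2,0)$ is represented by $u+v$ and $(0,2)$ by $u+x$. Then $\chi=-\lambda(v,x)$, so $(2,2)$ is represented by $v+\chi x$.

The point $(1,1)$ lies on the line through $(0,0),(2,2)$ and on the line through $(2,0),(0,2)$. So it is represented by $(1+\chi)u+v+\chi x$. The point $(1,2)$ lies on the line through $(0,1),(2,0)$ and on the line through $(0,2),(2,2)$. So it is represented by $u+v+(1+\chi)x$. These two points are collinear with $v$, which gives $(1+\chi)^2=\chi$. This is the first assertion.

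For $v'=u+v$ we have $\lambda(u,v')=1$, $\lambda(v',x)=-(1+\chi)=\chi^2$ and $\lambda(x,u)=-1$. Hence $\chi(u,v',x)=\chi^2=\chi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kelly}]
Let $X$ be an SG configuration with $n$ points and rank $d\geq4$. Fix a sufficiently small absolute constant $\eps>0$. The constants implicit in $O(\cdot)$ below are absolute and do not depend on $\eps$. Let $B$ be given by Lemma~\ref{lem-refined}, and put $p_0=\max\{B,\eps^{-1}(\eps^{-1}+3)\}$.

If $p\leq p_0$, the second bound of Theorem~\ref{thm-sg} gives $n\geq p^{d-24}\geq p_0^{-21}p^{d-3}$. So let $p>p_0$. Since $d\geq4$, the first bound forces $p\leq n(n+3)/3$, and hence $n>1/\eps$. We show that $Bn\geq p^{d-3}$. Suppose otherwise, so that $\lfloor\log_p(Bn)\rfloor\leq d-4$.

\medskip\noindent{\bf Most lines have three points.} Lemma~\ref{lem-refined} gives $\E[2/(r-2)]\geq2-\eps$, and therefore $\Pr[r\geq4]\leq\eps$. Call a line {\em rich} if it has at least four points of $X$. Call $v\in X$ {\em good} if the rich lines through $v$ cover at most $\sqrt\eps(n-1)$ other points. By Markov's inequality, all but a $\sqrt\eps$ fraction of the points are good.

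\medskip\noindent{\bf Most triples are Hesse.} As in Kelly's proof \cite{Kel86}, we project from a point. Fix a good point $v$. The $n_v\leq n$ lines joining $v$ to the other points form an SG configuration of rank $d-1$ in the quotient by $v$. At most $O(\sqrt\eps)n_v$ of them are rich. Choose two distinct such lines uniformly at random, and let $r'$ be the number of such lines in the plane that they span. Lemma~\ref{lem-refined}, applied in the quotient, gives
\begin{equation}\label{eq-quot}
\E\left[\frac2{r'-2}\right]\geq1-\eps.
\end{equation}

The planes through a fixed rich line containing $v$ partition the other $n_v-1$ lines. Those with $r'\leq4$ therefore contain at most $4(n_v-1)$ ordered pairs of lines in total. So, except with probability $O(\sqrt\eps)$, either $r'\geq5$, or $r'\in\{3,4\}$ and the plane has no rich line through $v$.

In the latter case the plane meets $X$ in a non-collinear SG configuration of $2r'+1\leq9$ points. This configuration has no rich line at all. Indeed, joining a line with $s\geq4$ points to a point outside it exhibits at least $2s+1$ points. So $s=4$, there are nine points, and every line through an outside point has exactly three points. The lines through one point of the rich line would then split the five outside points into pairs, which is impossible.

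Thus we have a Steiner triple system on seven or nine points. The first is the Fano plane, which is realizable only in characteristic two. The second is $\F_3^2$. It follows that $\Pr[r'=3]=O(\sqrt\eps)$. Since $2/(r'-2)\leq2/3$ for $r'\geq5$, the inequality (\ref{eq-quot}) now gives $\Pr[r'\geq5]=O(\sqrt\eps)$.

So all but $O(\sqrt\eps)n^2$ pairs of lines through $v$ span a plane that meets $X$ in a copy of $\F_3^2$. Each pair of non-rich lines through $v$ accounts for four pairs of points, $v$ is good, and $n>1/\eps$. Averaging over $v$, we conclude that three independent uniform points of $X$ form a Hesse triple with probability $1-O(\sqrt\eps)$.

\medskip\noindent{\bf The contradiction.} Since $p>3$, there is a primitive cube root of unity $\omega\in\F$. By Claim~\ref{cla-hesse}, on Hesse triples we can write $\chi=\omega^\sigma$, where $\sigma$ is alternating and takes non-zero values in $\Z/3\Z$.

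Let $u,v,x,y$ be independent uniform points of $X$. The map $(u,v)\mapsto(u,u*v)$ permutes the ordered pairs on three-point lines. Hence, with probability $1-O(\sqrt\eps)$, the four triples among $u,v,x,y$ are Hesse and so is $(u*v,x,y)$. In that event put $\Delta=\sigma(u,v,x)-\sigma(u,v,y)$. Apply (\ref{eq-cocycle}) to $u,v,x,y$ and to $u,u*v,x,y$, and use Claim~\ref{cla-hesse}. We get
$$\sigma(v,x,y)=\sigma(u,x,y)+\Delta,\qquad\sigma(u*v,x,y)=\sigma(u,x,y)-\Delta.$$
The three values $\sigma(u,x,y)$ and $\sigma(u,x,y)\pm\Delta$ are all non-zero in $\Z/3\Z$. This forces $\Delta=0$, that is, $\sigma(u,v,x)=\sigma(u,v,y)$.

For small $\eps$, a union bound gives four points for which this identity holds in all $24$ orderings. For these points,
\begin{align*}
\sigma(u,v,x)&=\sigma(u,v,y)=-\sigma(u,y,v)=-\sigma(u,y,x)\\
&=\sigma(u,x,y)=\sigma(u,x,v)=-\sigma(u,v,x).
\end{align*}
Hence $\sigma(u,v,x)=0$, a contradiction. The theorem holds with $c=\min\{1/B,\,p_0^{-21}\}$.
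\end{proof}

\end{document}
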